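\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{AThm}{Theorem}
\renewcommand{\theAThm}{\Alph{AThm}}
\newtheorem{ALem}[AThm]{Lemma}
\newtheorem{ACor}[AThm]{Corollary}
\theoremstyle{definition}
\newtheorem*{rema}{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fm}{\mathfrak m}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{Goldbach numbers among polynomial values:\\ a simpler proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alth\"ofer, Chen, Perelli and Pintz showed that, for an integer polynomial
$\phi$ of degree $k\geq2$ with positive leading coefficient, at most
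$N^{\alpha_k+o(1)}$ of the numbers $2\phi(1),\dots,2\phi(N)$ fail to be sums
of two primes. Here $\alpha_k=(k+2)/8$ for $k\leq4$ and $\alpha_k=k/(k+1)$
for $k>4$. We derive this directly from the zero-free half-plane
$\re s>7/8$ and a classical zero-density estimate. A lattice point count in
three dimensions gives the fourth moment over primes that is needed, and a
short $p$-adic induction takes the place of the main conjecture in
Vinogradov's mean-value theorem.
\end{abstract}

\section{Introduction}
\label{sec:1}

Let $E(X)$ count the positive even integers up to $X$ that are not sums of
two primes. Hardy and Littlewood \cite{HL} deduced
$E(X)\ll X^{1/2+\varepsilon}$ from the Generalized Riemann Hypothesis (GRH).
After OpenAI \cite{OAI} had established a zero-free half-plane for all
Dirichlet $L$-functions, Pintz and Alth\"ofer \cite{PA} reached the exponent
$7/12$ without GRH, and Li and Liu \cite{LL} reached $1/2$.

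Fix $\phi\in\mathbb Z[x]$ of degree $k\geq2$ with positive leading
coefficient, and write
\[
E_{k,\phi}(N)=\#\{1\leq n\leq N:\ 2\phi(n)\text{ is not a sum of two primes}\}.
\]
Perelli \cite{Per} saved an arbitrary power of $\log N$ over the trivial
bound. Br\"udern, Kawada and Wooley \cite{BKW} saved $N^{c/k}$ with a small
$c>0$. Our subject is the following theorem of Alth\"ofer, Chen, Perelli and
Pintz \cite{ACPP}.

\begin{Thm}
\label{th:1}
Put $\alpha_2=1/2$, $\alpha_3=5/8$, $\alpha_4=3/4$, and
$\alpha_k=1-1/(k+1)$ for $k>4$. Then, for all $\varepsilon>0$ and $N\geq2$,
\[
E_{k,\phi}(N)\ll_{\phi,\varepsilon}N^{\alpha_k+\varepsilon}.
\]
\end{Thm}

Besides the zero-free half-plane, the proof in \cite{ACPP} quotes the
major-arc and fourth-moment theorems of \cite{LL}, an eighth moment of Hughes
and Wooley \cite{HW}, and Wooley's weighted form \cite{Woo} of the main
conjecture in Vinogradov's mean-value theorem. We keep the half-plane and
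quote none of the others. Our remaining tools are a zero-density estimate from
the 1970s and textbook facts. Two observations make this possible.

The first concerns the fourth moment. Li and Liu prove it by following the
energy of a set of large values through a character expansion, and this takes
up most of \cite{LL}. We apply Cauchy's inequality to a bilinear sum and count
lattice points. The count shows that two frequencies interact strongly, apart
from a sparse set of pairs, only when they are close to fractions with a small
common denominator. The density estimate handles one denominator at a time.
The lattice point device is adapted from Maynard's work on primes with
restricted digits \cite{May}.

The second concerns the polynomial. The inequality \eqref{eq:energy} satisfied
by the exceptional set loses the same factor $X^{1/2+o(1)}$ in every moment.
We may therefore use as many variables as we like, and the critical case of
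Vinogradov's theorem is not needed. The elementary iteration of Linnik
\cite{Lin} and Karatsuba \cite{Kar} is enough, provided that its modulus is
chosen to suit the set.

We use the circle method in essentially the setting of \cite{ACPP,LL}. Fix
$w\in C_c^\infty((0,1))$ with $0\leq w\leq1$ and $w=1$ on $[1/8,7/8]$. For
large $X$ put $L=\log X$, $P=X^{2/5}$, $e(u)=e^{2\pi iu}$ and
\[
S(\alpha)=\sum_n\Lambda(n)w(n/X)e(n\alpha),\qquad
v(\beta)=\int w(u/X)e(\beta u)\,du .
\]
Parseval's identity gives
\begin{equation}
\label{eq:parseval}
\int_0^1|S(\alpha)|^2\,d\alpha\ll XL .
\end{equation}
With $\mathbb T=\mathbb R/\mathbb Z$ and $\|\cdot\|$ the distance to
$\mathbb Z$, let
\[
\fM=\{\alpha\in\mathbb T:\ \|q\alpha\|\leq P/X\text{ for some }1\leq q\leq P\},
\qquad \fm=\mathbb T\setminus\fM .
\]
Thus $\fM$ is the disjoint union of the arcs $|\alpha-a/q|\leq P/(qX)$ with
$q\leq P$ and $(a,q)=1$, while
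\begin{equation}
\label{eq:minor}
q+X\|q\alpha\|>P\qquad(\alpha\in\fm,\ q\geq1).
\end{equation}
Throughout, $\varepsilon>0$ is small and fixed, and implied constants may
depend on $\phi$, $w$ and $\varepsilon$. We write $U\lesssim V$ for
$U\ll X^{C\varepsilon}V$ with an absolute constant $C$.
Sections~\ref{sec:2} and~\ref{sec:3} are independent of each other.

\section{Auxiliary results on the sum over primes}
\label{sec:2}

We quote two results. The first is from \cite{OAI}. The second is due to
Montgomery \cite[Chapter~12]{Mon} for $\sigma\leq3/4$ and to Huxley \cite{Hux}
in full. In it, $N(\sigma,T,\chi)$ counts the zeros of $L(s,\chi)$ with
$\re s\geq\sigma$ and $|\im s|\leq T$.

\begin{AThm}
\label{A}
No Dirichlet $L$-function vanishes in the half-plane $\re s>7/8$.
\end{AThm}

\begin{AThm}
\label{B}
Uniformly for $1/2\leq\sigma\leq1$ and $q,R,T\geq1$,
\begin{align*}
\sum_{\chi\bmod q}N(\sigma,T,\chi)&\ll(qT)^{12(1-\sigma)/5+\varepsilon},\\
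\sum_{r\leq R}\ \sum_{\substack{\chi\bmod r\\ \chi\ \mathrm{primitive}}}
N(\sigma,T,\chi)&\ll(R^2T)^{12(1-\sigma)/5+\varepsilon}.
\end{align*}
\end{AThm}

Both are used only in the next lemma, whose proof is standard; we follow
\cite[Section~4]{LL}. Let $\varphi$ be Euler's function, and for
$q\leq Q\leq X^{1/2}$ put
\[
\cD(q,Q)=\sum_{\substack{a\bmod q\\(a,q)=1}}\ \int_{|\beta|\leq Q/(qX)}
\Bigl|S\Bigl(\frac aq+\beta\Bigr)-\frac{\mu(q)}{\varphi(q)}v(\beta)\Bigr|^2d\beta .
\]

\begin{ALem}
\label{C}
We have $\sum_{q\leq P}\cD(q,P)\lesssim X^{99/100}$, and
$\cD(q,X^{1/2})\lesssim X^{9/10}$ for each $q\leq X^{1/2}$.
\end{ALem}

\begin{proof}
Let $T=Q/q$, $|\beta|\leq T/X$ and
$W_\beta(s)=\int w(u/X)e(\beta u)u^{s-1}du$. Partial integration in $\log u$
gives $W_\beta(s)\ll_A X^{\re s}(1+|\im s|/T)^{-A}$ for $|\re s|\leq2$.
Given $\chi\bmod q$, pass to the primitive character inducing it, apply Mellin
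inversion and move the contour to $\re s=-1/2$. This yields
\[
\sum_n\Lambda(n)\chi(n)w(n/X)e(n\beta)
=1_{\chi=\chi_0}v(\beta)-\sum_\rho W_\beta(\rho)+O(L^2),
\]
where $\rho=\sigma+i\gamma$ runs over the nontrivial zeros with
$|\gamma|\leq X^\varepsilon T$. Each unit interval contains $O(L)$ of the
ordinates. Hence, by Plancherel's theorem and partial integration,
\begin{align*}
\int_{\mathbb R}\Bigl|\sum_\rho W_\beta(\rho)\Bigr|^2d\beta
&=\int w(u/X)^2\Bigl|\sum_\rho u^{\rho-1}\Bigr|^2du\\
&\ll\sum_{\rho,\rho'}\frac{X^{\sigma+\sigma'-1}}{1+|\gamma-\gamma'|^2}
\ll L\sum_\rho X^{2\sigma-1}.
\end{align*}
In $S(a/q+\beta)$ the terms with $(n,q)>1$ contribute $O(L^2)$. In the others
we expand $e(an/q)$ in characters. The Gauss sum of $\chi_0$ is $\mu(q)$, and
that of a character of conductor $r_\chi$ has modulus at most $r_\chi^{1/2}$.
Orthogonality in $a$ now gives
\[
\cD(q,Q)\lesssim\frac QX+\sum_{\chi\bmod q}\frac{r_\chi}q
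\sum_{|\gamma|\leq X^\varepsilon Q/q}X^{2\sigma-1}.
\]

If $Q=P$ and we sum over $q\leq P$, a primitive character of conductor $r$
receives total weight $O(L)$, and its zeros occur only up to height
$X^\varepsilon P/r$. By Theorem~\ref{B}, applied to dyadic ranges of $r$, the
number of these zeros with real part at least $\sigma\geq1/2$ is
$\lesssim H^{12(1-\sigma)/5}$, where $H=P^2=X^{4/5}$. For a single $q$ and
$Q=X^{1/2}$ the same holds with $H=X^{1/2}$. Zeros with $\sigma<1/2$
contribute less than their reflections in the critical line. By
Theorem~\ref{A}, the quantity to be estimated is in both cases
\[
\lesssim\max_{1/2\leq\sigma\leq7/8}X^{2\sigma-1}H^{12(1-\sigma)/5}
=X^{3/4}H^{3/10}.\qedhere
\]
\end{proof}

\begin{ACor}
\label{D}
For even $m\in[X/2,X]$, and for integers $1\leq d\leq X^{1/2}$,
\begin{gather}
\label{eq:major}
\re\int_{\fM}S(\alpha)^2e(-m\alpha)\,d\alpha\gg X,\\
\label{eq:onedenom}
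\int_{\alpha\in\fm,\ \|d\alpha\|\leq X^{-1/2}}|S(\alpha)|^2\,d\alpha
\lesssim X^{9/10}.
\end{gather}
\end{ACor}

\begin{proof}
From $v(\beta)\ll X/(1+X|\beta|)$ we get, for every $q\geq1$,
\begin{equation}
\label{eq:tail}
\int_{q+qX|\beta|>P}|v(\beta)|^2\,d\beta\ll qX/P .
\end{equation}
By Lemma~\ref{C}, \eqref{eq:parseval} and Cauchy's inequality, replacing
$S(a/q+\beta)$ by $\mu(q)v(\beta)/\varphi(q)$ changes the integral in
\eqref{eq:major} by $o(X)$. By \eqref{eq:tail} the result is
\[
\sum_{q\leq P}\frac{\mu(q)^2c_q(m)}{\varphi(q)^2}
\left(\int w\Bigl(\frac uX\Bigr)w\Bigl(\frac{m-u}X\Bigr)du
+O\Bigl(\frac{qX}P\Bigr)\right),
\]
where $c_q(m)$ is Ramanujan's sum. Since $|c_q(m)|\leq(q,m)$, we may drop the
$O$-terms and complete the series at a cost $\lesssim X/P$. The complete
series is the Goldbach singular series, which is $\gg1$ for even $m$, and the
integral is at least $X/4$. This proves \eqref{eq:major}.

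Each $\alpha$ in \eqref{eq:onedenom} has the form $a/q+\beta$ with $q\mid d$,
$(a,q)=1$ and $|\beta|\leq X^{-1/2}/q$. Also $q+qX|\beta|>P$, by
\eqref{eq:minor}. So each divisor $q$ of $d$ contributes
$\ll\cD(q,X^{1/2})+qX/(\varphi(q)P)\lesssim X^{9/10}$.
\end{proof}

We turn to the lattice point count.

\begin{ALem}
\label{E}
Let $M\geq1$ and $0<\eta<1/2$. Let $\nu=\nu(\alpha,\alpha')$ be the number of
pairs of integers $m,m'\in(M,2M]$ with $\|m\alpha-m'\alpha'\|\leq\eta$. If
$\nu>0$, then at least one of the following holds:
\begin{enumerate}
\item[\rm(a)] $\nu\ll M^2\eta$;
\item[\rm(b)] $\nu\ll M^2\eta\big/\bigl(d\eta+M\|d\alpha\|+M\|d\alpha'\|\bigr)$
for some integer $d\geq1$;
\item[\rm(c)] $\|m\alpha-m'\alpha'\|\leq\eta/\nu$ for some integers
$1\leq m,m'\leq2M/\nu$.
\end{enumerate}
\end{ALem}

\begin{proof}
If the integer points of a convex body in $\mathbb R^2$ or $\mathbb R^3$ do
not lie in a hyperplane, their number is at most a constant times its volume.
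This familiar bound of Blichfeldt follows by triangulating their convex hull
into lattice simplices. The body
\[
\Omega=\{(x,y,z):\ |x|,|y|\leq2M,\ |x\alpha-y\alpha'-z|\leq\eta\}
\]
has volume $32M^2\eta$ and contains at least $\nu$ integer points. If its
integer points span $\mathbb R^3$, we have (a).

Suppose that they span a plane, given by a primitive integer form
$\ell=ax-a'y-dz$ with $d\geq0$. After a unimodular substitution, $\ell$ is the
third coordinate. The section of $\Omega$ by $\ell=0$ then has area $\gg\nu$,
and $\Omega$ contains a cone over this section of height $\max_\Omega\ell$.
Thus $\nu\max_\Omega\ell\ll M^2\eta$. Since
\[
\max_\Omega\ell=d\eta+2M|d\alpha-a|+2M|d\alpha'-a'|,
\]
we obtain (b) if $d\geq1$, and (a) if $d=0$.

Otherwise the integer points are multiples of one integer vector $(m,m',z)$
with $m,m'\geq1$. Then $\nu\cdot(m,m',z)\in\Omega$, which gives (c).
\end{proof}

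\begin{AThm}
\label{F}
We have $\int_{\fm}|S(\alpha)|^4\,d\alpha\lesssim X^{5/2}$.
\end{AThm}

\begin{proof}
For $V\geq1$ let $\omega$ be the measure of
$\Gamma=\{\alpha\in\fm:|S(\alpha)|>V\}$. As $S\ll X$, it suffices by dyadic
summation to prove $\omega V^4\lesssim X^{5/2}$. Assume $\omega>0$. We shall
twice use the following consequence of Poisson summation: if $Y\geq1$ and $g$
is supported in an interval of length $O(Y)$, with $g^{(j)}\ll_jY^{-j}$ for all
$j\geq0$, then
\begin{equation}
\label{eq:poisson}
\sum_ng(n)e(n\vartheta)\ll_AY(1+Y\|\vartheta\|)^{-A}.
\end{equation}

With $U=X^{1/3}$, Vaughan's identity reads
\[
\Lambda=\mu_{\leq U}*\log-(\mu_{\leq U}*\Lambda_{\leq U})*1
+\mu_{>U}*(\Lambda_{>U}*1)
\]
on the integers exceeding $U$. In the first two convolutions, consider the
terms whose first variable is $d\leq U$. On $\fm$ we have
$(X/d)\|d\alpha\|>P/U=X^{1/15}$, so by \eqref{eq:poisson} these terms
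contribute $O(1/X)$ to $S$. In all other terms both variables are
$\gg X^{1/3}$. Split both dyadically and call the shorter one $m$. Then on
$\fm$, up to $O(1/X)$, the sum $S(\alpha)$ consists of $O(L)$ sums
\[
B(\alpha)=\sum_{M<m\leq2M}\ \sum_{n\leq Y}a_mb_nw(mn/X)e(mn\alpha),
\]
where $X^{1/3}\ll M\ll X^{1/2}$, $Y=X/M$ and $a_m,b_n\ll L$.

One of these satisfies $\omega V\lesssim\int_\Gamma|B|=\int_\Gamma Bu$, where
$|u(\alpha)|=1$. Apply Cauchy's inequality in $n$, expand the square, and sum
over $n$ by \eqref{eq:poisson} with $g(n)=w(mn/X)w(m'n/X)$. With
$\eta=X^\varepsilon/Y$ in the definition of $\nu$, this gives
\begin{align*}
(\omega V)^2
&\lesssim Y\sum_n\Bigl|\sum_ma_mw(mn/X)\int_\Gamma u(\alpha)e(mn\alpha)\,d\alpha\Bigr|^2\\
&\lesssim Y^2\int_\Gamma\int_\Gamma\bigl(1+\nu(\alpha,\alpha')\bigr)\,d\alpha'\,d\alpha .
\end{align*}
We may therefore fix $\alpha\in\Gamma$ such that
\begin{equation}
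\label{eq:row}
\omega V^2\lesssim Y^2\int_\Gamma\bigl(1+\nu(\alpha,\alpha')\bigr)\,d\alpha' .
\end{equation}
Divide the $\alpha'$ according to Lemma~\ref{E}. The term $1$ and case (a)
contribute $\ll\omega(Y^2+X^2\eta)\lesssim\omega X^{3/2}$ to \eqref{eq:row}.

In case (b) we have $Y^2\nu\lesssim X^2/h$, where
$h=d+X\|d\alpha\|+X\|d\alpha'\|$. The $\alpha'$ with $h>X^{1/2}/2$ again
contribute $\lesssim\omega X^{3/2}$. Any two values $d_1,d_2$ arising from the
other $\alpha'$ satisfy $d_1\|d_2\alpha\|+d_2\|d_1\alpha\|<1$. The fractions
nearest to $\alpha$ with these denominators are therefore all equal, say to the
reduced fraction $a/q$. Thus $d=rq$, and
$h\geq r(q+X\|q\alpha\|)>rP$ by \eqref{eq:minor}. For each $r$ we have
$\|d\alpha'\|\leq X^{-1/2}$, so \eqref{eq:onedenom} confines
$\alpha'\in\Gamma$ to a set of measure $\lesssim X^{9/10}V^{-2}$. These
$\alpha'$ contribute
\[
\lesssim\sum_{r\leq X}\frac{X^2}{rP}\cdot\frac{X^{9/10}}{V^2}
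\lesssim\frac{X^{5/2}}{V^2}.
\]

The $\alpha'$ in case (c) with $\nu\geq j$ lie in a set of measure
$\ll(M/j)^2\eta/j$. So this case contributes
\[
\ll Y^2\sum_{j\geq1}\min(\omega,M^2\eta j^{-3})
\ll Y^2\omega^{2/3}(M^2\eta)^{1/3}\lesssim\omega^{2/3}X^{4/3}.
\]

Altogether
$\omega V^2\lesssim\omega X^{3/2}+X^{5/2}V^{-2}+\omega^{2/3}X^{4/3}$. Hence
\[
V^2\lesssim X^{3/2},\qquad\text{or}\qquad
\omega V^4\lesssim X^{5/2},\qquad\text{or}\qquad
\omega V^6\lesssim X^4 .
\]
Since $\omega V^2\lesssim X$ by \eqref{eq:parseval}, the first and the third
alternative each imply the second.
\end{proof}

\begin{rema}
Apart from the size of $P$, Theorem~\ref{F} is the estimate of \cite{LL}. Li
and Liu lose only a power of $L$, and they allow any boundary below $11/12$ in
place of $7/8$. Neither refinement affects Theorem~\ref{th:1}. A proof of GRH
has recently been announced (see \cite[Section~6.2]{Guo}); we make no use of it.
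\end{rema}

\section{Auxiliary results on sums over polynomial values}
\label{sec:3}

Put $D=k(k+1)/2$. For a finite set $\cA\subset\mathbb Z$ let
\[
F_\cA(\boldsymbol\beta)=\sum_{x\in\cA}e(\beta_1x+\dots+\beta_kx^k),\qquad
J_s(\cA)=\int_{\mathbb T^k}|F_\cA(\boldsymbol\beta)|^{2s}\,d\boldsymbol\beta .
\]
The number of solutions $\mathbf x,\mathbf y\in\cA^s$ of
\begin{equation}
\label{eq:system}
\sum_{i=1}^s(x_i^j-y_i^j)=h_j\qquad(1\leq j\leq k)
\end{equation}
is a Fourier coefficient of $|F_\cA|^{2s}$. It is therefore at most
$J_s(\cA)$, with equality for $\mathbf h=\mathbf 0$. By the binomial theorem,
the system with $\mathbf h=\mathbf 0$ is invariant under a common translation
or dilation of the variables.

We need a version of Linnik's lemma \cite{Lin} for arbitrary sets.

\begin{ALem}
\label{G}
Let $q>1$ be a power of a prime $p>k$. Suppose that $\cB\subset\mathbb Z$ has
at most $Z_j$ elements in each class modulo $q^j$, for $1\leq j\leq k$. Then,
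for any integers $\xi,h_1,\dots,h_k$, the congruences
\[
\sum_{i=1}^k(x_i-\xi)^j\equiv h_j\pmod{q^j}\qquad(1\leq j\leq k)
\]
have at most $k!\,Z_1\cdots Z_k$ solutions $\mathbf x\in\cB^k$ with
$\xi,x_1,\dots,x_k$ distinct modulo $p$.
\end{ALem}

\begin{proof}
Translate so that $\xi=0$. Newton's identities leave at most $k!$
possibilities for $\mathbf x\bmod p$; fix one. Let $\mathbf x,\mathbf y$ be
solutions with these residues and with $x_i=y_i$ for $i<j$. Then
\[
\sum_{i=j}^k(x_i-y_i)c_{il}\equiv0\pmod{q^j}\qquad(j\leq l\leq k),
\]
where $c_{il}=x_i^{l-1}+x_i^{l-2}y_i+\dots+y_i^{l-1}\equiv lx_i^{l-1}\pmod p$.
The $x_i$ are distinct and nonzero modulo $p$, so $p\nmid\det(c_{il})$ by
Vandermonde's formula. Hence $x_j\equiv y_j\pmod{q^j}$. Thus, once
$x_1,\dots,x_{j-1}$ are chosen, at most $Z_j$ values remain for $x_j$.
\end{proof}

\begin{AThm}
\label{H}
For every $\lambda>0$ there is an integer $s\geq D$ such that, for all real
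$N\geq1$ and all sets of integers $\cA\subseteq[0,N]$,
\begin{equation}
\label{eq:H}
J_s(\cA)\ll_{k,\lambda}N^\lambda Z^{2s-D},\qquad Z=\#\cA .
\end{equation}
\end{AThm}

\begin{proof}
Call $\lambda$ admissible if \eqref{eq:H} holds for some $s\geq D$, and hence
for all larger $s$. Trivially $\lambda=D$ is admissible. Fix $0<\eta<1$ and
put $T=\exp(1/\eta)$. We show that if $\lambda\geq(kD+1)\eta$ is admissible,
then so is $\lambda-\eta/(2T)$. Finitely many such steps lead below
$(kD+1)\eta$, which proves the theorem because $\eta$ is arbitrary.

Let \eqref{eq:H} hold for $\lambda$ and $s$, where we take $s\geq kDT/\eta$.
Constants may depend on $\eta$, $\lambda$ and $s$. We may assume that $N$ is
large. Choose a prime $p$ with $N^{1/T}/2<p\leq N^{1/T}$.

\smallskip
\emph{Choice of the modulus.} For $x\in\cA$ and integers $t\geq1$ put
\[
\delta_t(x)=\max\bigl(p^{-t},\ Z^{-1}\#\{y\in\cA:y\equiv x\bmod p^t\}\bigr).
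\]
Let $t=t(x)$ maximize $\delta_t(x)^{1/t}p^{-\eta\log t}$. This expression is
at least $1/p$ for $t=1$ and less than $1/p$ for $t>T$, so $t(x)\leq T$.
Divide $\cA$ into $O(\log N)$ parts, on each of which $t(x)=t$ is constant and
$\delta/2<\delta_t(x)\leq\delta$ for some $\delta\leq1$. Let $\cB$ be one
part, and put $q=p^t\leq N$. Then:
\begin{enumerate}
\item[(i)] $\cB$ meets at most $4/\delta$ classes modulo $q$;
\item[(ii)] $\cB$ has at most $Z\delta^jq^{\eta j\log j}$ elements in each
class modulo $q^j$;
\item[(iii)] $\cB$ has at most $Z\delta^{1/t}$ elements in each class modulo $p$.
\end{enumerate}
Here (i) holds because the values of $\delta_t$ on distinct classes modulo $q$
have sum at most $2$. For (ii) and (iii), compare the maximum at $t$ with the
values at $jt$ and at $1$.

\smallskip
\emph{The iteration.} Write $F=F_\cB$, and let $\cB_\xi$ run over the nonempty
intersections of $\cB$ with classes $\xi\bmod q$. By (i) and H\"older's
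inequality,
\begin{equation}
\label{eq:holder}
|F|^{2s}\ll\delta^{1-2s}\sum_\xi|F_{\cB_\xi}|^{2s}.
\end{equation}
Each $\cB_\xi$ is an affine image of a set of at most $\delta Z$ integers in
$[0,N/q]$. So \eqref{eq:H} and (i) give
\begin{equation}
\label{eq:Sigma}
\Sigma:=\delta^{1-2s}\sum_\xi J_s(\cB_\xi)\ll\delta^{-D}(N/q)^\lambda Z^{2s-D}.
\end{equation}
We claim that $2k$ further variables win back the factor $\delta^{-D}$:
\begin{equation}
\label{eq:claim}
J_{s+k}(\cB)\ll Z^{2s+2k-D}+\delta^Dq^{\eta kD}Z^{2k}\,\Sigma .
\end{equation}

If $\delta\geq q^{-\eta}$, this follows from \eqref{eq:holder} and $|F|\leq Z$.
Otherwise, by (iii), no class modulo $p$ contains more than $Zp^{-\eta}$
elements of $\cB$. Expand $F^k$ as a sum over $\mathbf x\in\cB^k$, and let
$G_\xi$ be the part in which $\xi,x_1,\dots,x_k$ are distinct modulo $p$. Then
$|F^k-G_\xi|\leq DZ^kp^{-\eta}$. The points at which
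$|F|^k\leq2DZ^kp^{-\eta}$ contribute
\[
\ll Z^{2s+2k}p^{-2s\eta/k}\leq Z^{2s+2k}p^{-DT}\ll Z^{2s+2k-D}
\]
to $J_{s+k}(\cB)$. At all other points $|F|^k\leq2|G_\xi|$ for every $\xi$. By
\eqref{eq:holder}, these points contribute
\[
\ll\delta^{1-2s}\sum_\xi\int_{\mathbb T^k}|G_\xi|^2|F_{\cB_\xi}|^{2s}.
\]
Expand $|G_\xi|^2$ as a sum over pairs $\mathbf x,\mathbf y$. Each pair
contributes at most $J_s(\cB_\xi)$ to the integral. Translating all $2s+2k$
variables by $-\xi$, we see that it contributes nothing unless
\[
\sum_{i=1}^k(x_i-\xi)^j\equiv\sum_{i=1}^k(y_i-\xi)^j\pmod{q^j}
\qquad(1\leq j\leq k).
\]
There are at most $Z^k$ choices for $\mathbf y$. For each of them,
Lemma~\ref{G} and (ii) allow at most $k!\,Z^k\delta^Dq^{\eta kD}$ choices for
$\mathbf x$. This proves \eqref{eq:claim}.

Since $q^{\eta kD-\lambda}\leq p^{-\eta}\ll N^{-\eta/T}$, it follows from
\eqref{eq:Sigma} and \eqref{eq:claim} that
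\[
J_{s+k}(\cB)\ll N^{\lambda-\eta/T}Z^{2s+2k-D}.
\]
Adding up the parts by Minkowski's inequality costs a power of $\log N$. Hence
$\lambda-\eta/(2T)$ is admissible.
\end{proof}

\begin{rema}
Theorem~\ref{H} also follows from \cite{BDG} or \cite{Woo}, with $s=D$; what we
contribute is the elementary proof. Cook, Hughes, Li, Mudgal, Robert and Yung
\cite{CHL} extended Karatsuba's argument to arbitrary weights, using the
classical modulus of size $N^{1/k}$. For sets their bound exceeds \eqref{eq:H}
by a factor $(N/Z)^{s-D}$, and the choice of $t(x)$ is what removes this loss.
Arbitrary sets and large $s$ have also been studied by Mudgal \cite{Mud} for
$k=2$, and by Lewko \cite{Lew} in finite fields.
\end{rema}

\begin{ALem}
\label{I}
Let $N$ be large, let $\cA\subseteq(N/2,N]$ consist of $Z$ integers, and put
$K(\alpha)=\sum_{n\in\cA}e(2\phi(n)\alpha)$. Then, for some
$s=s(k,\varepsilon)\geq D$,
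\begin{align}
\label{eq:K2s}
\int_0^1|K|^{2s}&\ll N^{D-k+\varepsilon}Z^{2s-D},\\
\label{eq:K4}
\int_0^1|K|^4&\ll N^\varepsilon Z^2,\\
\label{eq:K8}
\int_0^1|K|^8&\ll N^{1+\varepsilon}Z^4\qquad(k\geq3).
\end{align}
\end{ALem}

\begin{proof}
As in \cite{ACPP}, sort the solutions of $\sum_{i\leq s}(\phi(x_i)-\phi(y_i))=0$
by the vector $\mathbf h$ in \eqref{eq:system}. There are $O(N^{D-k})$ choices
for $h_1,\dots,h_{k-1}$, and the equation then fixes $h_k$. Thus
\eqref{eq:K2s} follows from Theorem~\ref{H}.

The other two bounds are known \cite{ACPP,HW}, and come from the first two
steps of Hua's lemma. Let $j\in\{1,2\}$ with $j<k$. Let $r_j(t)$ count the
tuples $(x,h_1,\dots,h_j)$ for which all the points $x+\sum_{i\in I}h_i$,
$I\subseteq\{1,\dots,j\}$, lie in $\cA$, and the difference
$\Delta_{h_1}\cdots\Delta_{h_j}(2\phi)(x)$ equals $t$. If $t\neq0$, each $h_i$
divides $t$, and $x$ is then a root of a polynomial of degree $k-j\geq1$. So
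$r_j(t)\ll N^\varepsilon$. Since $\phi^{(j)}>0$ on $(N/2,N]$, the value $t=0$
forces some $h_i=0$, and so $r_j(0)\ll Z^j$. Now
\[
|K(\alpha)|^{2j}\leq(2N)^{j-1}\sum_tr_j(t)e(t\alpha).
\]
This is an identity for $j=1$, and Cauchy's inequality in $h_1$ for $j=2$.
Multiply by $|K|^{2j}$, whose Fourier coefficients are nonnegative with sum
$Z^{2j}$, and integrate:
\[
\int_0^1|K|^{4j}\ll N^{j-1}\Bigl(Z^j\int_0^1|K|^{2j}+N^\varepsilon Z^{2j}\Bigr).
\]
Taking $j=1$ and then $j=2$ gives \eqref{eq:K4} and \eqref{eq:K8}.
\end{proof}

\section{Proof of Theorem 1}
\label{sec:4}

We form an exponential sum over the exceptions, as in \cite{BKW}, and apply
H\"older's inequality as in \cite{ACPP}. For large $X$ define the real number
$N\asymp X^{1/k}$ by $2\phi(N)=X$. Let $\cA$ be the set of $n\geq1$ for which
$2\phi(n)$ lies in $(X/2,X]$ and is not a sum of two primes. Then
$\cA\subseteq(N/2,N]$. Define $Z$ and $K$ as in Lemma~\ref{I}.

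For $n\in\cA$, every representation of $2\phi(n)$ counted by $S^2$ involves a
proper prime power. Hence
\[
\int_0^1S(\alpha)^2e(-2\phi(n)\alpha)\,d\alpha\ll X^{1/2}L^2 .
\]
By \eqref{eq:major}, the integral over $\fm$ has real part at most $-cX$, with
a fixed $c>0$. Summing over $n\in\cA$ gives, for any fixed $s\geq2$,
\[
ZX\ll\int_\fm|S|^2|K|
\leq\Bigl(\int_\fm|S|^4\Bigr)^{\frac1{2s}}
\Bigl(\int_0^1|S|^2\Bigr)^{1-\frac1s}
\Bigl(\int_0^1|K|^{2s}\Bigr)^{\frac1{2s}}.
\]
By Theorem~\ref{F} and \eqref{eq:parseval}, with a constant depending on $s$,
\begin{equation}
\label{eq:energy}
Z^{2s}\lesssim X^{1/2}\int_0^1|K|^{2s}\ll N^{k/2}\int_0^1|K|^{2s}.
\end{equation}
We insert \eqref{eq:K4}, \eqref{eq:K8} and \eqref{eq:K2s} respectively, and find
\[
Z^2\lesssim N\quad(k=2),\qquad
Z^4\lesssim N^{1+k/2}\quad(k=3,4),\qquad
Z^D\lesssim N^{D-k/2}\quad(k>4).
\]
Since $k/(2D)=1/(k+1)$, in each case $Z\lesssim N^{\alpha_k}$. As $\varepsilon$
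is arbitrary, summation over $X=2^j$ completes the proof.\hfill$\square$

\end{document}
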